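\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Short proofs for unavoidable patterns in locally dense colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao and Munh\'a Correia proved that, for $n\geq \eps^{-Ct}$, a $2$-coloured $K_n$ with minimum degree at least $n/4+\eps n$ in both colours has an induced $K_{t,t}$ in one of the colours, and that minimum degree $\eps n$ forces either this or one further pattern on $4t$ vertices. We give short, self-contained proofs of both theorems, with $C=18$ and $C=72$ respectively. Each proof uses the basic dependent random choice lemma exactly once.
\end{abstract}

\maketitle

\section{Introduction}

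Ramsey's theorem finds a large monochromatic clique in every red/blue colouring of the edges of a large complete graph. If both colours are used often, one can also find patterns involving both of them. Confirming a conjecture of Bollob\'as, Cutler and Mont\'agh~\cite{CM} showed that if each colour has at least $\eps n^2$ edges and $n$ is large, then on some $2t$ vertices one of the colours forms either a single $K_t$ or two disjoint copies of $K_t$. Fox and Sudakov~\cite{FS} proved that the right bound on $n$ is $\eps^{-\Theta(t)}$.

Following a question of Pegden, Kam\v{c}ev and M\"uyesser~\cite{KM} studied colourings in which both colours are used often \emph{at every vertex}. Here two patterns matter.
\begin{itemize}
\item An \emph{induced $K_{t,t}$} in one of the colours consists of two disjoint $t$-cliques of the same colour, with all edges between them in the other colour.
\item The pattern $\mathcal P_t$ consists of four disjoint $t$-sets $A,A',B,B'$ such that $A\cup A'$ and $B\cup B'$ are monochromatic cliques of opposite colours, all $A$--$B$ and $A'$--$B'$ edges are red, and all $A$--$B'$ and $A'$--$B$ edges are blue.
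\end{itemize}
They showed that minimum degree $n/4+\eps n$ in both colours forces the first pattern, and that minimum degree $\eps n$ forces one of the two. The colouring $\mathcal P_{n/4}$ shows that the constant $1/4$ cannot be lowered. Their bounds on $n$ were exponential in $t$, and Gir\~ao and Munh\'a Correia~\cite{GM} then obtained the bound $\eps^{-O(t)}$ for both results, which is tight up to the constant in the exponent. The purpose of this note is to give simpler proofs of the two theorems of~\cite{GM}. We state them with explicit constants.

\begin{theorem}\label{thm:1}
Let $0<\eps<1/4$, $t\in\mathbb N$ and $n\geq\eps^{-18t}$. If $K_n$ is $2$-coloured with minimum degree at least $n/4+\eps n$ in both colours, then it contains an induced $K_{t,t}$ in one of the colours.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $0<\eps<1/2$, $t\in\mathbb N$ and $n\geq\eps^{-72t}$. If $K_n$ is $2$-coloured with minimum degree at least $\eps n$ in both colours, then it contains an induced $K_{t,t}$ in one of the colours or a copy of $\mathcal P_t$.
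\end{theorem}

The proof of Theorem~\ref{thm:1} in~\cite{GM} builds two families of sets, one avoiding red and one avoiding blue copies of $K_t$. It bounds the densities between their members and uses the degree condition to show that they cover almost all vertices. We replace this by a greedy partition which exists in \emph{every} colouring (Lemma~\ref{lem:partition}). The proof of Theorem~\ref{thm:2} in~\cite{GM} is an iteration with $O(\log(1/\eps))$ rounds, each of which applies dependent random choice several times. We instead apply it once, to a graph whose vertices are ordered pairs.

Several ingredients come from earlier work. The degree count in Section~\ref{sec:1} and the final check of colours in Section~\ref{sec:2} are essentially those of~\cite{KM}. Lemma~\ref{lem:count} is a variant of the count of alternating $4$-cycles in~\cite{KM}, and shares its idea of starting from vertices of small red degree. Maximal families of sets without a red $K_t$ appear in~\cite{GM}. Finding an induced $K_{t,t}$ by dependent random choice and Ramsey's theorem is a known step; see~\cite{GM,LTTZ}. Finally, Gir\~ao, Hunter and Wigderson~\cite{GHW} used dependent random choice on tuples of vertices in their inductive construction of blow-ups of triangle-free graphs. Our use of pairs is close to theirs in spirit, but it needs no induction, and it also makes the four parts and the two diagonals of the blown-up $4$-cycle monochromatic.

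\section{Preliminaries}

\subsection{Notation}
Throughout, $V$ is the vertex set of a red/blue coloured $K_n$. We write $d_r(v)$ and $d_b(v)$ for the red and blue degrees of $v$, and $e_r(S)$ and $e_b(S)$ for the numbers of red and blue edges inside $S$. Two disjoint sets are \emph{joined} in a colour if all edges between them have that colour. A \emph{homogeneous pair} $(A,A')$ consists of two disjoint monochromatic $t$-cliques which are joined in a single colour; the three colours involved need not agree.

\subsection{Standard tools}
The only result we use without proof is the classical bound in Ramsey's theorem.

\begin{lemma}[Erd\H{o}s and Szekeres~\cite{ES}]\label{lem:ramsey}
Any $4^t$ vertices of a $2$-coloured complete graph contain a monochromatic $K_t$.
\end{lemma}

Next is the basic dependent random choice lemma~\cite{DRC}, with convenient parameters. We include its usual proof.

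\begin{lemma}\label{lem:drc}
Let $0<\gamma\leq 1/2$ and $k\in\mathbb N$, and let $G$ be a graph on $N\geq\gamma^{-12k}$ vertices with average degree at least $\gamma N$. Then there is a set $U$ of at least $N^{2/3}$ vertices such that any $u_1,\dots,u_k\in U$, not necessarily distinct, have at least $N^{2/3}$ common neighbours in $G$.
\end{lemma}

\begin{proof}
Choose $3k$ vertices uniformly and independently, and let $U_0$ be their common neighbourhood. By convexity,
\[
\mathbb E|U_0|=\sum_v \bigl(d(v)/N\bigr)^{3k}\geq\gamma^{3k}N\geq N^{3/4}.
\]
Call a $k$-tuple of vertices \emph{bad} if it has fewer than $N^{2/3}$ common neighbours. A bad tuple lies in $U_0$ with probability at most $(N^{-1/3})^{3k}=N^{-k}$, so the expected number of bad tuples in $U_0$ is at most $1$. Delete a vertex from each of them. For some outcome, at least $N^{3/4}-1$ vertices remain, and this is at least $N^{2/3}$ since $N\geq 2^{12}$.
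\end{proof}

We also need a routine consequence of Ramsey's theorem.

\begin{lemma}\label{lem:pair}
Let $W\subseteq V\times V$ with $|W|\geq 16^t n$. Then there is a homogeneous pair $(A,A')$ such that each vertex of $A$ is the first coordinate of a member of $W$, and each vertex of $A'$ is the second coordinate of a member of $W$.
\end{lemma}

\begin{proof}
The sets $X$ and $X'$ of first and second coordinates both have size at least $|W|/n\geq16^t$. Take a monochromatic clique $K\subseteq X$ of size $2t-1$. As $|X'\setminus K|\geq 16^t/2=2^{|K|}4^t$, some $4^t$ vertices of $X'\setminus K$ have the same red neighbourhood in $K$. Let $A'$ be a monochromatic $t$-clique among them. Every vertex of $K$ is joined to $A'$ in a single colour, and we let $A$ consist of $t$ vertices of $K$ for which this colour is the same.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

The key observation needs no assumption on the colouring.

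\begin{lemma}\label{lem:partition}
If $n\geq 64^t$, then there is a partition $V=R\cup B$ such that every subset of $R$ of size at least $n^{2/3}$ contains a red $K_t$, and every subset of $B$ of size at least $n^{2/3}$ contains a blue $K_t$.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint sets of size $\lceil n^{2/3}\rceil$, none of which contains a red $K_t$. Let $B$ be their union and $R=V\setminus B$. The claim about $R$ holds by maximality. The family has at most $n^{1/3}$ members, so a subset of $B$ of size at least $n^{2/3}$ meets one of them in at least $n^{1/3}\geq4^t$ vertices. These vertices contain a monochromatic $K_t$, which must be blue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Since $\eps<1/4$, we have $n\geq(2/\eps)^{12t}\geq 64^t$. Take $R$ and $B$ from Lemma~\ref{lem:partition}. Summing blue degrees over $R$ and red degrees over $B$ counts every edge between $R$ and $B$ exactly once, so
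\begin{equation}\label{eq:degrees}
\frac{n^2}{4}+\eps n^2\leq\sum_{v\in R}d_b(v)+\sum_{v\in B}d_r(v)=|R||B|+2e_b(R)+2e_r(B).
\end{equation}
As $|R||B|\leq n^2/4$, we may assume by symmetry that $2e_b(R)\geq\eps n^2/2$. Thus the graph $G$ on $V$ formed by the blue edges inside $R$ has average degree at least $\eps n/2$.

Apply Lemma~\ref{lem:drc} to $G$, with $\gamma=\eps/2$ and $k=t$, to obtain a set $U$ of size at least $n^{2/3}$. No vertex of $U$ is isolated in $G$, so $U\subseteq R$, and hence $U$ contains a red $K_t$. The common neighbourhood of this clique in $G$ is again a subset of $R$ of size at least $n^{2/3}$, so it contains a second red $K_t$. The two cliques are joined in blue, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

Let $\Gamma$ be the graph on $V\times V$ in which $(x,x')$ and $(y,y')$ are adjacent if
\[
xy \text{ and } x'y' \text{ are red edges,}\qquad xy' \text{ and } x'y \text{ are blue edges.}
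\]
This relation is symmetric, and adjacent pairs involve four distinct vertices of $V$, which form an alternating $4$-cycle.

\begin{lemma}\label{lem:count}
If both colours have minimum degree at least $\eps n$, then $\Gamma$ has average degree at least $\eps^6n^2$.
\end{lemma}

\begin{proof}
List the vertices as $x_1,\dots,x_n$ in non-decreasing order of red degree, and let $w_{ij}$ be the number of vertices $y$ with $x_iy$ red and $x_jy$ blue. The degree of $(x_i,x_j)$ in $\Gamma$ is $w_{ij}w_{ji}$. Moreover, for $i<j$ we have
\[
w_{ji}-w_{ij}=d_r(x_j)-d_r(x_i)\geq0.
\]
The vertex $x_i$ has at least $\eps n$ red neighbours $y$, and each such $y$ has at least $\eps n-(i-1)$ blue neighbours $x_j$ with $j>i$. Therefore
\[
\sum_{i<j}w_{ij}\geq\eps n\sum_{i=1}^n\max\{\eps n-i+1,0\}\geq\frac{\eps^3n^3}{2}.
\]
By the Cauchy--Schwarz inequality, the sum of the degrees in $\Gamma$ is
\[
2\sum_{i<j}w_{ij}w_{ji}\geq2\sum_{i<j}w_{ij}^2\geq\frac{4}{n^2}\Bigl(\sum_{i<j}w_{ij}\Bigr)^2\geq\eps^6n^4.\qedhere
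\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We have $n^2\geq\eps^{-144t}$, so by Lemma~\ref{lem:count} we may apply Lemma~\ref{lem:drc} to $\Gamma$ with $N=n^2$, $\gamma=\eps^6$ and $k=2t$. It gives a set $U\subseteq V\times V$ with $|U|\geq n^{4/3}\geq16^tn$. Let $(A,A')$ be the homogeneous pair obtained from $U$ by Lemma~\ref{lem:pair}.

For each $a\in A$ choose a member of $U$ with first coordinate $a$, and for each $a'\in A'$ choose one with second coordinate $a'$. These at most $2t$ members have a common neighbourhood $W$ in $\Gamma$ with $|W|\geq n^{4/3}$. By the definition of $\Gamma$, if $(y,y')\in W$, then $y$ is joined to $A$ in red and to $A'$ in blue, while $y'$ is joined to $A$ in blue and to $A'$ in red. In particular, $y,y'\notin A\cup A'$. Applying Lemma~\ref{lem:pair} to $W$, we thus obtain a homogeneous pair $(B,B')$, disjoint from $A\cup A'$, such that
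\[
A\text{--}B \text{ and } A'\text{--}B' \text{ are joined in red,}\qquad A\text{--}B' \text{ and } A'\text{--}B \text{ are joined in blue.}
\]

Suppose that neither colour has an induced $K_{t,t}$, so that no two $t$-cliques of one colour are joined in the other. If $A$ is red, it follows in turn that $B'$ is blue, $A'$ is red and $B$ is blue. If $A$ is blue, it follows in turn that $B$ is red, $A'$ is blue and $B'$ is red. In both cases $A$ and $A'$ have one colour and $B$ and $B'$ have the other. Each of these two pairs is joined in a single colour, which must be the colour of its cliques. Hence $A\cup A'$ and $B\cup B'$ are monochromatic cliques of opposite colours, and the four sets form a copy of $\mathcal P_t$.
\end{proof}

\section{Concluding remarks}

We have not tried to optimise the constants $18$ and $72$. Gir\~ao and Munh\'a Correia~\cite{GM} also asked for Tur\'an-type versions of their theorems, in which $t$ is fixed and the term $\eps n$ is replaced by $C(t)n^{1-1/t}$. (The exponent is printed there as $2-1/t$, but for degrees $1-1/t$ is evidently meant.)

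For Theorem~\ref{thm:1}, this version follows from the identity in~\eqref{eq:degrees} and two published results, neither of which was needed above. Chudnovsky and Seymour~\cite{CS} proved that a graph with no induced copy of a fixed complete multipartite graph, and none of a fixed disjoint union of cliques, can be partitioned into a set of bounded clique number and a set of bounded independence number. So if neither colour has an induced $K_{t,t}$, then $V=R\cup B$, where $R$ has no blue $K_k$ and $B$ has no red $K_k$, for some $k=k(t)$. Loh, Tait, Timmons and Zhou~\cite{LTTZ} proved that an $n$-vertex $K_k$-free graph with no induced $K_{t,t}$ has $O_{k,t}(n^{2-1/t})$ edges. Thus $e_b(R)+e_r(B)=O_t(n^{2-1/t})$, and the identity shows that some vertex has degree at most $n/4+O_t(n^{1-1/t})$ in one of the colours.

We do not know whether the corresponding version of Theorem~\ref{thm:2} holds. As it stands, the theorem shows that minimum degree $n^{1-1/(72t)}$ in both colours suffices for large $n$.

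\end{document}
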